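\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ty}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}

\title{Windrose Planarity:\\
Choosing the Quadrants Is Easy, Straightening the Edges Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a windrose-planar drawing every edge is monotone in both coordinates and points into a prescribed quadrant. Angelini et al.\ characterized the plane graphs that have such a drawing. They asked whether the edges can always be made straight, and whether testing stays polynomial when an edge may choose among several quadrants. We determine the complexity of both problems.

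Deciding whether a straight-line windrose-planar drawing exists is \ER-complete, even for a triangulation that is given together with a windrose-planar polyline drawing. This follows from a universality theorem. The same theorem shows that straight-line drawings of $n$-vertex triangulations need a grid of side $2^{2^{\Theta(n)}}$ in the worst case, and that they can fall into $2^{\Theta(n)}$ classes that cannot be morphed into each other.

In contrast, if edges may bend, a plane graph with an arbitrary list of allowed quadrants for each edge can be tested in near-linear time. As a special case, upward planarity of mixed plane graphs can be tested in near-linear time; no polynomial-time algorithm was known for this problem.
\end{abstract}

\section{Introduction}\label{se:intro}

The theory of upward planarity rests on two classical facts. First, the problem is combinatorial: every upward-planar drawing can be replaced by one with straight edges~\cite{dt}. Second, although testing is \NP-hard in general~\cite{gt}, it is polynomial once the embedding is fixed~\cite{bdlm}.

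Angelini, Da Lozzo, Di Battista, Di Donato, Kindermann, Rote, and Rutter~\cite{windrose} began the corresponding theory for two directions. In a \emph{windrose-planar} drawing each edge is monotone in $x$ and in $y$ and runs in a prescribed one of the directions NE, SE, SW, NW. They characterized the windrose-planar plane graphs by a count of angles, and obtained an $O(n\log^3n)$-time test and drawings with one bend per edge. For straight-line drawings they proved existence when every block of the graph is an edge or a planar $3$-tree, and an exponential lower bound on the area. Their first open problem is whether straight edges always suffice. Their third is whether testing remains polynomial when an edge is allowed more than one quadrant.

Special cases of the third problem have a history of their own. A \emph{mixed} graph has directed and undirected edges, and it is upward-planar if the undirected edges can be oriented so that the result is upward-planar. Binucci, Didimo, and Patrignani~\cite{bdp} treated mixed plane graphs by integer programming. Frati, Kaufmann, Pach, T\'oth, and Wood~\cite{fkptw} gave polynomial-time algorithms for outerplane graphs, for plane $3$-trees, and for triangulations whose undirected edges form a forest. To our knowledge the general case has remained open. Br\"uckner and Chekan~\cite{bc} studied \emph{$xy$-planarity}, in which some edges must run rightward and others upward. They solved it for plane graphs whose upward edges form a connected spanning subgraph with a given upward embedding.

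The straight-line problem is related to \emph{bi-monotone} drawings, in which the complete $x$-order and $y$-order of the vertices are prescribed~\cite{fpss}. Their existence is \NP-hard to decide~\cite{kr}, and they cannot always be straightened~\cite{windrose}. The example for the latter fact constrains pairs of non-adjacent vertices, which windrose planarity does not allow. Some other planar drawing problems are complete for the existential theory of the reals, \ER. Examples are drawing a graph in a polygonal region~\cite{lmm}, where coordinates are part of the input, and drawing it with few slopes~\cite{hoffmann}, where edges can be forced to be exactly parallel. A windrose instance prescribes nothing but two signs per edge.

We prove that these signs suffice to express any system of strict polynomial inequalities (Theorem~\ref{th:universal}). Hence straight-line windrose planarity is \ER-complete, even for triangulations, for which the problem with bends is solvable in linear time~\cite{windrose}. The same holds for straight-line bi-monotone drawings (Theorem~\ref{th:er}). So the first classical fact fails in a strong sense: unless $\NP=\ER$, straight-line realizability has no characterization by short, efficiently checkable certificates. We also raise the exponential lower bound for grid drawings to a doubly exponential one, and show that the space of drawings can have exponentially many components. For triangulations both bounds are tight up to the constant in the top exponent (Theorem~\ref{th:bounds}).

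The second classical fact, on the other hand, extends to arbitrary lists of allowed quadrants. We reduce this problem in linear time to one shortest-path computation (Theorem~\ref{th:lists}). This answers the third question of~\cite{windrose}, and it settles mixed upward planarity and $xy$-planarity for all plane graphs (Corollaries~\ref{co:mixed} and~\ref{co:xy}).

The algorithm (Section~\ref{se:lists}) records by how many quarter turns each edge is rotated with respect to a reference drawing. Planarity becomes a system of difference constraints on these integers, and a list restricts one of them modulo~$4$. The hardness proof computes with ratios of distances between parallel grid lines. The difficulty is that no equality can be enforced, and that each triangle used to compare two ratios cuts some of the lines. We first build arithmetic out of one-sided comparisons that tolerate these cuts (Section~\ref{se:networks}). We then turn the result into a triangulation (Section~\ref{se:triangulation}) and draw the consequences (Section~\ref{se:straight}).

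\section{Preliminaries}\label{se:prelim}

Graphs are simple and connected and have at least one edge. Edges are drawn as polylines, and monotone means strictly monotone. A \emph{plane graph} comes with a planar embedding, including the outer face, which its drawings must respect. It is a \emph{triangulation} if all faces are triangles. We use the following standard fact (see~\cite[Section~4]{windrose}): a placement of the vertices of a triangulation is a planar straight-line drawing with the given embedding if and only if every face is a non-degenerate triangle with the orientation that the embedding prescribes.

\subsection{Windrose planarity}

We identify the quadrants $\NE,\SE,\SW,\NW$ with $0,1,2,3\in\Z_4$. Each edge $\{u,v\}$ has two \emph{darts}, $uv$ and $vu$. A \emph{q-constrained graph} $(G,Q)$ assigns a quadrant $Q(uv)$ to each dart, with $Q(vu)=Q(uv)+2$. A planar drawing is \emph{windrose-planar} if all edges are $x$- and $y$-monotone and, for each dart $uv$, the vertex $v$ lies in the open quadrant $Q(uv)$ of $u$.

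An \emph{angle} of a plane graph is a pair $(uv,uw)$ of darts such that $uw$ is the clockwise successor of $uv$ around $u$. A labeling $A$ of the angles by non-negative integers is \emph{angular} if the labels sum to $4$ around each vertex, to $2k-4$ in each internal face of length $k$, and to $2k+4$ in the outer face, if it has length $k$. It \emph{fits} $Q$ if $A(uv,uw)\equiv Q(uw)-Q(uv)\pmod 4$ for all angles. The following is the main structural result of~\cite{windrose}, with labels measured in units of $90^\circ$.

\begin{theorem}[{\cite[Section~5]{windrose}}]\label{th:known}
A q-constrained plane graph $(G,Q)$ is windrose-planar if and only if some angular labeling fits $Q$. From such a labeling, a windrose-planar drawing with at most one bend per edge on an $O(n)\times O(n)$ grid can be computed in linear time.
\end{theorem}

In a planar straight-line drawing without axis-parallel edges, label each angle by the number of the four axis directions that it contains. We call this the \emph{induced labeling}. It fits the quadrants of the drawing. It is also angular, as in~\cite[Section~3]{windrose}: an angle from $e$ to $e'$ with label $A$ measures $90^\circ A+\omega(e')-\omega(e)$, where $\omega$ is the clockwise offset of an edge within its quadrant, and the offsets cancel around each vertex and each face.

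\subsection{The existential theory of the reals}

The class \ER\ consists of the problems that reduce in polynomial time to deciding whether a Boolean combination of polynomial inequalities with integer coefficients has a real solution. It contains \NP. By work of Mn\"ev~\cite{mnev} and Shor~\cite{shor} (see also~\cite{matousek}), \emph{simple order type realizability} is \ER-complete: given an orientation, clockwise or counterclockwise, for each triple of $m$ labels, decide whether some $m$ points in the plane have these orientations.

A \emph{program} of length $N$ is a sequence of $N$ instructions. Each instruction introduces a new variable $z_i$, or the constant $1$, or the sum or product of two earlier values, or the reciprocal of an earlier value, or it demands $f>f'$ for two earlier values $f,f'$. A program with $d$ variables \emph{defines} the set of all $z\in(0,\infty)^d$ that meet all its demands. A family of programs has \emph{bounded span} if each instruction refers only to the $O(1)$ instructions just before it.

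\section{Testing windrose planarity with lists of quadrants}\label{se:lists}

Let $G=(V,E)$ be a plane graph in which each dart has a non-empty list $\Lambda(uv)\subseteq\Z_4$, with $\Lambda(vu)=\Lambda(uv)+2$. A drawing \emph{respects} $\Lambda$ if it is windrose-planar for some $Q$ with $Q(uv)\in\Lambda(uv)$ for all darts.

We first ignore the lists. Compute a planar straight-line drawing of $G$ on the $n\times n$ grid in linear time~\cite{schnyder}, and apply the map $(x,y)\mapsto(nx+y,\,x+ny)$, after which no edge is axis-parallel. Let $Q_0$ be the quadrants of this drawing and $A_0$ its induced labeling. For $\varphi\colon E\to\Z$, a dart $uv$ of an edge $e$, and an angle $\alpha$ from an edge $e$ to an edge $e'$, put
\[
Q_\varphi(uv)=Q_0(uv)+\varphi(e)\bmod 4,
\qquad
A_\varphi(\alpha)=A_0(\alpha)+\varphi(e')-\varphi(e).
\]
The next lemma is an instance of the correspondence between planar flows and potentials~\cite{knk}. What matters here is that the potential of an edge determines its quadrant.

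\begin{lemma}\label{le:potential}
The pairs $(Q,A)$ in which $A$ is angular and fits $Q$ are exactly the pairs $(Q_\varphi,A_\varphi)$ with $A_\varphi\ge0$.
\end{lemma}

\begin{proof}
The \emph{medial digraph} of $G$ has a node for each edge, and an arc from $e$ to $e'$ for each angle from $e$ to $e'$. It is connected and plane. Its faces correspond to the vertices and faces of $G$, and each is bounded by a directed closed walk formed by the angles at that vertex or in that face. Hence $A_\varphi$ and $A_0$ have the same sums at all vertices and faces. Clearly $A_\varphi$ fits $Q_\varphi$.

Conversely, let $A$ be angular and fit $Q$. Then $A-A_0$ sums to zero around every face of the medial digraph. The face boundaries generate all cycles, so $A=A_\varphi$ for some $\varphi\colon E\to\Z$. The difference $Q-Q_\varphi\in\Z_4$ is the same on the two darts of an edge. It is also the same on the two darts of an angle, since $A$ fits both $Q$ and $Q_\varphi$. So it is constant, and we add this constant to $\varphi$.
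\end{proof}

For $e=\{u,v\}$ let $R_e=\{r\in\Z: Q_0(uv)+r \bmod 4\in\Lambda(uv)\}$. This set is non-empty and has period~$4$. Call $\varphi$ \emph{feasible} if $\varphi(e)\in R_e$ for every edge $e$, and $\varphi(e')\ge\varphi(e)-A_0(\alpha)$ for every angle $\alpha$ from $e$ to $e'$. By Theorem~\ref{th:known} and Lemma~\ref{le:potential}, a drawing that respects $\Lambda$ exists if and only if a feasible $\varphi$ does.

Feasible functions are closed under pointwise maximum, which is a well-known source of tractability~\cite{jc}. Periodicity gives a fast algorithm. Define a digraph $H$ with a node $(e,r)$ for each $e\in E$ and each $r\in R_e\cap\{0,1,2,3\}$. For each angle $\alpha$ from $e$ to $e'$ and each node $(e,r)$, let $t$ be the least element of $R_{e'}$ with $t\ge r-A_0(\alpha)$. Write $t=r'-4\ell$ with $0\le r'\le3$, and add an arc of length $\ell$ from $(e,r)$ to $(e',r')$. The digraph $H$ has size $O(n)$. Since $-4\le t\le6$, all lengths lie in $\{-1,0,1\}$.

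\begin{lemma}\label{le:paths}
A feasible $\varphi$ exists if and only if $H$ has no negative cycle. In that case, let $\delta(e,r)$ be the minimum length of a walk in $H$, possibly empty, that ends at $(e,r)$. Then $\varphi(e)=\max_r\,(r-4\delta(e,r))$ is feasible.
\end{lemma}

\begin{proof}
Let $\varphi$ be feasible and consider an arc as above. If $\varphi(e)\ge r-4k$ for an integer $k$, then $\varphi(e')+4k$ belongs to $R_{e'}$ and is at least $r-A_0(\alpha)$. So it is at least $t$, that is, $\varphi(e')\ge r'-4(k+\ell)$. Going repeatedly around a negative cycle would give arbitrarily large lower bounds on a value of $\varphi$.

Now suppose there is no negative cycle, and define $\varphi$ as stated. Then $\varphi(e)\in R_e$. Given an angle $\alpha$ from $e$ to $e'$, take the $r$ that attains the maximum for $e$, and the corresponding arc. We get
\[
\varphi(e')\ge r'-4\delta(e',r')\ge r'-4\ell-4\delta(e,r)=t-4\delta(e,r)\ge\varphi(e)-A_0(\alpha).\qedhere
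\]
\end{proof}

\begin{theorem}\label{th:lists}
Given an $n$-vertex plane graph with lists $\Lambda$, one can decide in $n\log^{O(1)}n$ time whether it has a drawing that respects $\Lambda$. If it does, one with at most one bend per edge on an $O(n)\times O(n)$ grid can be computed in the same time.
\end{theorem}

\begin{proof}
The values $\delta$ are the distances from a new node joined to all nodes of $H$ by arcs of length~$0$. In a digraph of size $O(n)$ with bounded integer lengths, these distances or a negative cycle can be found deterministically in $n\log^{O(1)}n$ time~\cite{hjs,li}. All other steps take linear time.
\end{proof}

The randomized algorithm of~\cite{bcf}, which builds on~\cite{bnw}, gives expected time $O(n\log^3n\log\log n)$. The Bellman--Ford algorithm already gives $O(n^2)$.

\begin{corollary}\label{co:mixed}
Upward planarity of mixed plane graphs can be tested in $n\log^{O(1)}n$ time.
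\end{corollary}

\begin{proof}
Give each directed edge the list $\{\NE,\NW\}$ and each undirected edge the full list. A drawing that respects the lists is upward-planar once each undirected edge is oriented from its lower to its upper end. Conversely, an upward-planar orientation has a straight-line upward-planar drawing with the same embedding~\cite{dt}. After a small perturbation no edge is vertical, and the drawing respects the lists.
\end{proof}

Given a plane digraph with edge set $X\cup Y$, an \emph{$xy$-planar drawing} is a planar drawing in which $x$ increases along the edges of $X$ and $y$ increases along the edges of $Y$~\cite{bc}. An edge in only one of the two sets may change direction in the other coordinate any number of times.

\begin{corollary}\label{co:xy}
The $xy$-planarity of plane digraphs can be tested in $n\log^{O(1)}n$ time.
\end{corollary}

\begin{proof}
Subdivide each edge once. Give both halves the list $\{\NE,\SE\}$, $\{\NE,\NW\}$, or $\{\NE\}$, according to whether the edge is in $X\setminus Y$, $Y\setminus X$, or $X\cap Y$. A drawing that respects the lists is $xy$-planar.

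Conversely, perturb an $xy$-planar drawing so that no segment is axis-parallel, regard the bends as vertices, and take the induced labeling $A$. Represent the quadrants allowed for an edge by consecutive integers. A bend from quadrant $\kappa$ to quadrant $\kappa'$ has label $2+(\kappa'-\kappa)$ on its left and $2-(\kappa'-\kappa)$ on its right. So the sum of $A-2$ along either side of the edge depends only on the quadrants of its first and last segments. The face conditions prescribe just the sum of $A-2$ in each face. Hence the labeling stays angular when each edge is replaced by two segments with those two quadrants, and Theorem~\ref{th:known} applies.
\end{proof}

\section{Ratio networks}\label{se:networks}

We turn to straight-line drawings. In this section we translate programs into systems of inequalities of a special form, which Section~\ref{se:triangulation} realizes by triangulations.

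\subsection{Blocks, links, and layouts}

From now on, a \emph{block} is a sequence of real unknowns $t_0<\dots<t_k$ together with an \emph{axis}, $x$ or $y$. Its \emph{gaps} are the differences $t_{i+1}-t_i$. A \emph{port} of a block consists of a triple $(i,j,l)$ with $i<j<l$, an \emph{exponent} $e=\pm1$, and a \emph{side} $s=\pm1$. Its \emph{value} is
\[
\left(\frac{t_j-t_i}{t_l-t_j}\right)^{e}.
\]
Its \emph{facing} is $(e,s)$ in an $x$-block and $(s,e)$ in a $y$-block. Later the unknowns will be coordinates of consecutive grid lines, a port will be the projection of a triangle to one axis, and the facing will tell on which side of its longest edge the triangle lies.

We use the five types of blocks in Table~\ref{ta:blocks}. Each block of type \ty K comes with a private block $\ty K'$ on the other axis, which has gaps $f,g,h$ and no ports. The two are joined by a \emph{special link}, which is counted last in the port order of \ty K and imposes
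\begin{equation}\label{eq:special}
\frac ab\cdot\frac{f}{g+h}>1,\qquad
\frac{b}{c+d}\cdot\frac hg>1,\qquad
\frac dc\cdot\frac gf>1 .
\end{equation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|l}
type & gaps, in order & ports of side $+$ & ports of side $-$\\\hline
\ty F & $a,b$ & $a/b$ & \\
\ty I & $a,b$ & $b/a$ & $a/b$\\
\ty M & $a,b,c$ & $(a+b)/c,\quad b/a$ & $c/b,\quad a/(b+c)$\\
\ty D & $a,b,c$ & $c/(a+b),\quad a/b$ & $b/c$\\
\ty K & $a,b,c,d$ & $c/(a+b)$ &
\end{tabular}
\caption{The block types. A port is written as its value, which determines its triple and its exponent. The \emph{port order} of a block is the order from left to right in its row.}
\label{ta:blocks}
\end{table}

The table describes $x$-blocks. Each type has eight \emph{variants}, obtained from the symmetries of the coordinate axes. Reversing the axis of a block replaces $t_i$ by $-t_{k-i}$; this negates the exponents and preserves the values. Reversing the other axis negates the sides and reverses the port order. Finally, the two axes may be exchanged. The symmetries act on \ty K and $\ty K'$ together. In every variant the ports of side $+$ come first. For any given port of a type, exactly one variant gives it a prescribed axis and facing.

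A \emph{network} is a set of blocks whose ports are perfectly matched by \emph{ordinary links}. Such a link joins a port of an $x$-block to a port of a $y$-block with the same facing, and imposes $\nu\nu'>1$ on their values $\nu,\nu'$. A \emph{solution} assigns positive numbers to all gaps so that the inequalities of all links hold.

A \emph{layout} consists of a linear order of the $x$-blocks and a linear order of the $y$-blocks such that the blocks linked to any one block are distinct and appear in its port order. A layout determines a \emph{grid}. It has a vertical line for each unknown of an $x$-block and a horizontal line for each unknown of a $y$-block, arranged block by block. The \emph{tile} of an ordinary link is the rectangle bounded by the first and last lines of its two ports. The tile of a special link is bounded by the first and last lines of \ty K and $\ty K'$. Distinct tiles belong to distinct pairs of blocks, so they are disjoint.

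A \emph{band} is a region that contains all tiles and is bounded by two monotone grid paths that run from the lower left to the upper right corner of the grid and meet only at their ends. The whole grid is a band. Narrower bands are needed only for Theorem~\ref{th:bounds}.

The type \ty K is our only source of a numerical constant.

\begin{lemma}\label{le:constant}
Subject to~\eqref{eq:special}, the port of a block of type \ty K takes exactly the values in $(0,1)$.
\end{lemma}

\begin{proof}
The product of the three inequalities is $\frac ac\cdot\frac d{c+d}\cdot\frac h{g+h}>1$. Thus $a>c$, and $c/(a+b)<1$.

Conversely, let $0<\nu<1$. Choose $a>1$ and $b>0$ with $a+b=1/\nu$, and choose $\lambda$ with $1<\lambda<\sqrt a$. Put $c=g=1$, $f=d/\lambda$, and $h=\lambda(1+d)/b$. The second and third products in~\eqref{eq:special} equal $\lambda$. The first tends to $a/\lambda^2>1$ as $d\to\infty$.
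\end{proof}

\subsection{Circuits}

We ignore axes and facings for the moment. We declare each port to be an input or an output. An \emph{output} is the value of its port, and an \emph{input} is the reciprocal of the value of its port. A link from an output to an input then says that the input is smaller than the output. The blocks become the following \emph{gates}.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|l|l}
gate & type & inputs & outputs\\\hline
source & \ty I & & $a/b=z,\quad b/a=1/z$\\
constant & \ty K & & any number in $(0,1)$\\
test & \ty K & any number in $(1,\infty)$ &\\
discard & \ty F & any positive number &\\
identity & \ty I & $\alpha=a/b$ & $\alpha$\\
\ty M-gate & \ty M & $\alpha=a/b,\quad\beta=b/c$ & $(\alpha+1)\beta,\quad\alpha\beta/(\beta+1)$\\
\ty D-gate & \ty D & $\alpha=(a+b)/c,\quad\beta=c/b$ & $\alpha\beta-1$
\end{tabular}
\end{center}

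The inputs of an \ty M-gate can be any positive numbers, and those of a \ty D-gate any positive numbers with $\alpha\beta>1$. All outputs are continuous increasing functions of the inputs.

A \emph{circuit} is a set of gates whose outputs are perfectly matched to the inputs by links, without directed cycles. Its \emph{ideal evaluation} at a vector $z$ of source parameters lets each constant gate output exactly $1$ and each link transmit its number unchanged. We only use circuits in which this gives $\alpha\beta>1$ at every \ty D-gate for every $z$. The circuit \emph{accepts} $z$ if every test receives a number greater than~$1$ in the ideal evaluation.

\begin{lemma}\label{le:accept}
The inequalities of a circuit have a solution with source parameters $z$ if and only if the circuit accepts $z$.
\end{lemma}

\begin{proof}
By monotonicity and induction, no input or output in a solution exceeds its ideal value. Every test input in a solution exceeds $1$, so $z$ is accepted.

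Conversely, let $z$ be accepted. Evaluate the circuit again, letting each constant gate output $\theta<1$ and each link multiply its number by $\theta$. For $\theta$ close to $1$, all \ty D-gates still have $\alpha\beta>1$ and all tests receive more than $1$. Each gate can then be realized by positive gaps, using Lemma~\ref{le:constant} for type \ty K. All link inequalities hold strictly.
\end{proof}

A \emph{step} is a gate with one free input and one free output. Any other input is fed by a private constant gate, and any other output goes to a private discard gate. We use the following steps. The last column, read off Table~\ref{ta:blocks}, compares the two free ports.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
step & gate & ideal function & the free ports differ in\\\hline
id & identity & $\gamma\mapsto\gamma$ & exponent and side\\
inc & \ty M, $\beta=1$, first output & $\gamma\mapsto\gamma+1$ & exponent only\\
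half & \ty M, $\beta=1$, second output & $\gamma\mapsto\gamma/2$ & exponent and side\\
double & \ty M, $\alpha=1$, first output & $\gamma\mapsto2\gamma$ & exponent and side\\
dec & \ty D, $\beta=1$ & $\gamma\mapsto\gamma-1$ & exponent only\\
dec & \ty D, $\alpha=1$ & $\gamma\mapsto\gamma-1$ & side only
\end{tabular}
\end{center}

\begin{lemma}\label{le:program}
The set defined by a program of length $N$ is the set accepted by a circuit with $O(N)$ gates.
\end{lemma}

\begin{proof}
A number $\gamma$ can be copied. An \ty M-gate with inputs $\gamma$ and $1$ outputs $\gamma+1$ and $\gamma/2$; we apply dec to the first output and double to the second.

For each value $\gamma$ of the program we compute both $\gamma$ and $1/\gamma$. Sources do this for the variables, and pairs of constant gates do it for $1$. To take a reciprocal, we pass the two numbers through identity gates and exchange their roles. Let $\mu(\alpha,\beta)=(\alpha+1)\beta$. This is the first output of an \ty M-gate with inputs $\alpha,\beta$, and its reciprocal is the second output of an \ty M-gate with inputs $1/\beta,1/\alpha$. Products and sums are now available, since
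\[
\frac1{\alpha\beta}=\mu\Bigl(\frac1\alpha,\frac1{\mu(\alpha,\beta)}\Bigr),
\qquad
\alpha+\beta=\mu\Bigl(\frac\alpha\beta,\beta\Bigr).
\]
For a demand $f>f'$ we send $f/f'$ to a test. Unused outputs are discarded.
\end{proof}

\subsection{From circuits to networks}

It remains to make the facings agree along all links and to find a layout. We achieve both by replacing each link with a chain of steps that computes the identity.

\begin{lemma}\label{le:cable}
Take an output port and an input port with arbitrary axes and facings. They can be connected by a chain of $O(1)$ steps, called a \emph{cable}, such that:
\begin{enumerate}
\item[(i)] the ideal function of the chain is the identity on $(0,\infty)$;
\item[(ii)] every ordinary link joins ports with different axes and equal facings;
\item[(iii)] for each axis, the chain contains an id step on that axis whose input precedes its output in the port order, and one whose output precedes its input.
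\end{enumerate}
\end{lemma}

\begin{proof}
Call the axis and the facing of the current output port its \emph{state}. There are eight states, and we identify them with $\Z_2^3$. Any step can be appended in any state so that (ii) holds, by choosing the right variants of its gate and of its private gates.

Appending id changes the axis and both coordinates of the facing. Next consider the sequence inc, double, dec, dec, half, which computes
\[
\gamma\mapsto\gamma+1\mapsto2\gamma+2\mapsto2\gamma+1\mapsto2\gamma\mapsto\gamma .
\]
It has five steps, so it changes the axis. The changes of facing caused by double and half cancel. The step inc changes one coordinate, and each dec changes one coordinate of our choice. We let the first dec cancel inc. The whole sequence then changes the axis and one coordinate of our choice.

The changes $(1,1,1)$, $(1,1,0)$, $(1,0,1)$ generate $\Z_2^3$. So we can pass from any state to any other while computing the identity. The state preceding an id step determines the axis of that step and the side of its input. We visit in turn four states that produce the id steps required in (iii), and finish in the state that matches the given input port.
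\end{proof}

\begin{lemma}\label{le:network}
Given a program of length $N$ that defines a set $S$, one can compute in polynomial time a network, a layout, and a band with $O(N^2)$ cells, such that the vectors of source parameters of the solutions form exactly the set $S$. The sources are $x$-blocks as in Table~\ref{ta:blocks}. For programs of bounded span, the band has $O(N)$ cells.
\end{lemma}

\begin{proof}
Take the circuit of Lemma~\ref{le:program}, with each gate in the variant shown in Table~\ref{ta:blocks}, and replace each ordinary link by a cable. The result is a network with $O(N)$ blocks. It is also a circuit that accepts $S$, so Lemma~\ref{le:accept} gives the claim on solutions. The graph of its blocks and links is simple. It arises from the gates of the original circuit by joining them with paths of bounded length and attaching pendant paths of at most two blocks.

We now order the $y$-blocks; the $x$-blocks are ordered independently in the same way. Write $Y\to Y'$ if some $x$-block, the \emph{witness}, is linked to $Y$ and to $Y'$ in this port order. Consider a sequence $Y_0\to Y_1\to\dots\to Y_m$ in which consecutive witnesses $X_1,\dots,X_m$ differ. The walk $Y_0,X_1,Y_1,\dots,X_m,Y_m$ never returns along the link it has just used, and it passes each $x$-block in the direction of its port order. By Lemma~\ref{le:cable}(iii), it cannot traverse a whole cable in either direction. It can use pendant paths only at its beginning and at its end. Hence $m=O(1)$.

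Two consecutive relations with the same witness can be merged into one, and $Y\to Y$ never holds. So a shortest directed cycle, repeated many times, would contradict $m=O(1)$. Thus $\to$ generates a partial order $\preceq$, and any linear extension serves for the layout. The whole grid is a band with $O(N^2)$ cells. The argument also shows that comparable blocks are at distance $O(1)$ in the network.

Now let the span be bounded. Number each original gate by the instruction that created it, where copying and discarding a value belong to the instruction of that value. Give the blocks of a cable the number of the gate where it starts, and give private blocks the number of their owner. Each of the numbers $1,\dots,N$ is carried by $O(1)$ blocks, including at least one on each axis. The numbers of linked blocks differ by $O(1)$.

Let the \emph{key} of a block $B$ be the largest number of a block $B'\preceq B$. It exceeds the number of $B$ by $O(1)$ and is monotone with respect to $\preceq$. Sort the blocks by key, breaking ties by a linear extension, and let the grid lines inherit the keys. On each axis the keys rise from $O(1)$ to $N$ in increments of $O(1)$, and each key occurs $O(1)$ times. For a sufficiently large constant $C$, the cells whose vertical and horizontal lines have keys within $C$ of each other therefore form a band. It has $O(N)$ cells.
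\end{proof}

\section{From networks to triangulations}\label{se:triangulation}

Fix a network, a layout, and a band. We construct a q-constrained triangulation $(G,Q)$. We first describe $G$ on the grid, where some edges are axis-parallel, and then choose how these edges are to be tilted.

\subsection{The graph}

Start with the grid vertices and grid edges of the band. Put a diagonal in each cell that lies in no tile. Replace the interior of each tile as follows; see Fig.~\ref{fi:tiles}. Some of the new faces are \emph{marked}. A marked face has two \emph{ends}, an \emph{apex} that lies between them in both coordinates, and a facing.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.68,font=\small]
\fill[gray!45] (0,0)--(1.2,3.2)--(4,5.1)--cycle;
\draw (0,0) rectangle (4,5.1);
\draw (0,0)--(4,5.1)--(1.2,0) (4,5.1)--(2.6,0)--(4,3.2);
\foreach \s/\t in {0/0,0/3.2,0/5.1,1.2/5.1,2.6/5.1,4/5.1}
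  \draw (1.2,3.2)--(\s,\t);
\node[below] at (0,0) {$p$};
\node[below right] at (1.1,3.25) {$q$};
\node[above] at (4,5.1) {$r$};
\begin{scope}[xshift=7cm]
\fill[gray!45] (0,5.1)--(4.6,1.5)--(6.1,0)--cycle;
\fill[gray!45] (4.6,1.5)--(6.1,2.5)--(9.1,5.1)--cycle;
\fill[gray!45] (6.1,2.5)--(7.1,1.5)--(9.1,0)--cycle;
\draw (0,0) rectangle (9.1,5.1);
\draw (0,5.1)--(6.1,0)--(4.6,1.5)--(6.1,2.5)--(7.1,1.5)--(9.1,0);
\draw (4.6,1.5)--(7.1,1.5)--(7.1,0) (7.1,1.5)--(6.1,0)--(6.1,2.5);
\foreach \s in {0,4.6,6.1,7.1,9.1} \draw (4.6,1.5)--(\s,5.1);
\foreach \t in {0,1.5,2.5,5.1} \draw (6.1,2.5)--(9.1,\t);
\foreach \t in {1.5,2.5,5.1} \draw (4.6,0)--(0,\t);
\node[above] at (0,5.1) {$P_{03}$};
\node[above] at (9.1,5.1) {$P_{43}$};
\foreach \s/\k in {0/0,4.6/1,6.1/2,7.1/3,9.1/4}
  \node[below] at (\s,0) {$P_{\k0}$};
\node[right] at (9.1,1.5) {$P_{41}$};
\node[right] at (9.1,2.5) {$P_{42}$};
\end{scope}
\end{tikzpicture}
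\caption{An ordinary tile with facing $(-,+)$, and a special tile. Marked faces are shaded.}
\label{fi:tiles}
\end{figure}

\paragraph{Ordinary tiles.}
Suppose that the link has facing $(-,+)$; the other facings are obtained by reflection. Let $p$ and $r$ be the lower left and upper right corners of the tile, and let $q$ be the intersection of the middle lines of the two ports. The only interior vertex is $q$. Add the edge $pr$, and join $q$ to all vertices on the left and top sides. Triangulate the part below $pr$ into non-degenerate triangles, using the vertices on the bottom and right sides. The face $pqr$ is marked, with apex $q$ and the facing of the link. The inequality of the link reads
\[
\frac{x(r)-x(q)}{x(q)-x(p)}\cdot\frac{y(q)-y(p)}{y(r)-y(q)}>1 .
\]
It says exactly that $q$ lies above the line $pr$, which is its position in the embedding.

\paragraph{Special tiles.}
We describe the variant in Table~\ref{ta:blocks}; the others are its images under the symmetries. Let $P_{ij}$ be the intersection of line $i$ of \ty K with line $j$ of $\ty K'$, for $0\le i\le4$ and $0\le j\le3$. The interior vertices are $P_{11},P_{21},P_{31},P_{22}$. There are three marked faces, written with the apex in the middle:
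\[
P_{03}P_{11}P_{20}\ \text{ facing }(+,+),\qquad
P_{11}P_{22}P_{43}\ \text{ facing }(+,-),\qquad
P_{22}P_{31}P_{40}\ \text{ facing }(-,-).
\]
Besides the edges of these faces, join $P_{21}$ to $P_{11},P_{31},P_{20},P_{22}$, and join $P_{31}$ to $P_{20},P_{30}$. Also join $P_{11}$ to all vertices on the top side, $P_{22}$ to all vertices on the right side, and $P_{10}$ to all vertices on the left side. The three inequalities~\eqref{eq:special} say that $P_{11}$ is above $P_{03}P_{20}$, that $P_{22}$ is below $P_{11}P_{43}$, and that $P_{31}$ is below $P_{22}P_{40}$. These are their positions in the embedding.

\medskip
In both kinds of tile, a marked face with facing $(\sigma_x,\sigma_y)$ is correctly oriented if and only if
\begin{equation}\label{eq:face}
\rho_x^{\sigma_x}\rho_y^{\sigma_y}>1,
\end{equation}
where the apex divides the $x$-range of the face in the ratio $\rho_x$ (left to right) and its $y$-range in the ratio $\rho_y$ (bottom to top). Every unmarked face has an edge on a grid line and its third vertex off that line. Its orientation therefore depends only on the order of the lines. Thus the edges triangulate a tile whenever the spacing of the lines satisfies the inequalities of its link.

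Finally, add the vertices $u=(-2R,-2R)$, $v=(3R,-R)$, and $w=(-R,3R)$, where $R$ is large, and let them form the outer triangle. Join $u$ to the lower left corner of the band, $v$ to all vertices of its lower boundary path, and $w$ to all vertices of its upper boundary path. For any fixed position of the grid, the new faces are correctly oriented when $R$ is large enough. This completes $G$. Its size is linear in the number of cells of the band.

\subsection{The quadrants}

A vertex is \emph{marked} if it belongs to a marked face. The sides and the port orders in Table~\ref{ta:blocks} were chosen for the following property.

\begin{lemma}\label{le:lines}
Each grid line contains one, two, or three marked vertices, and they lie on a path of $G$ that runs along the line.
\end{lemma}

\begin{proof}
By symmetry we consider the variants in Table~\ref{ta:blocks}. A line of a block meets the band in a segment. It meets only tiles of that block, and these occur from bottom to top in the port order. A tile cuts the line only if the line passes through its interior. If the line is the middle line of a port, then the apex is still joined along the line, upward for side $+$ and downward for side $-$. This settles types \ty F and \ty I.

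In type \ty M the triples are $(0,2,3)$ and $(0,1,2)$, of side $+$, followed by $(1,2,3)$ and $(0,1,3)$, of side~$-$. Lines $0$ and $3$ carry three marked vertices each and are never cut. Line $1$ runs from the apex of the second tile, along the boundary of the third, to the apex of the fourth. Line $2$ runs from the apex of the first tile, along the boundary of the second, to the apex of the third. Type \ty D is the same without the fourth tile.

In type \ty K, lines $0$, $2$, $3$ run from their marked vertices in the ordinary tile to $P_{03}$, to $P_{20}$ and $P_{22}$, and to $P_{31}$, respectively. Line $1$ carries only $P_{11}$, and line $4$ carries $P_{40}$ and $P_{43}$. The lines of $\ty K'$ carry $\{P_{20},P_{40}\}$, $\{P_{11},P_{31}\}$, $\{P_{22}\}$, and $\{P_{03},P_{43}\}$. The special tile contains all the required edges.
\end{proof}

On each line choose a marked vertex as the \emph{anchor}, taking the middle one if there are three. For a marked vertex $s$, let $\hat s$ be the anchor of the vertical line through $s$. We want the quadrants to force, for every marked face with facing $(\sigma_x,\sigma_y)$,
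\begin{equation}\label{eq:tilt}
\sigma_x\bigl(x(s)-x(\hat s)\bigr)\ge0\ \text{ if $s$ is an end},\qquad
\sigma_x\bigl(x(s)-x(\hat s)\bigr)\le0\ \text{ if $s$ is the apex},
\end{equation}
and likewise for $y$, $\sigma_y$, and the anchors of the horizontal lines.

These demands do not conflict. The only vertices in two marked faces are $P_{11}$ and $P_{22}$. The two demands on $P_{11}$ agree in $y$, and they are void in $x$ because $P_{11}$ is the anchor of its vertical line. The two demands on $P_{22}$ agree in $x$, and they are void in $y$ for the analogous reason.

We can now define $Q$. An edge that is not axis-parallel keeps the quadrant it has on the grid. A vertical edge keeps its direction in $y$, and we choose its direction in $x$. For each marked $s\ne\hat s$ we make the path from $\hat s$ to $s$ along their line $x$-monotone, in the direction required by~\eqref{eq:tilt}. These paths are edge-disjoint by the choice of the anchors. The remaining vertical edges get arbitrary directions. Horizontal edges are treated in the same way. Every windrose-planar drawing of $(G,Q)$ then satisfies~\eqref{eq:tilt} and its counterpart in $y$.

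\subsection{Correctness}

\begin{lemma}\label{le:complete}
The graph $(G,Q)$ has a windrose-planar polyline drawing, computable in polynomial time. For every solution of the network, it has a straight-line windrose-planar drawing in which the coordinate differences between consecutive anchors of a block are the gaps of the solution. All these drawings can be chosen to have the same strict $x$-order and the same strict $y$-order of the vertices.
\end{lemma}

\begin{proof}
The edges on a vertical line form disjoint paths. So there is an integer function $\xi$ on the grid vertices that is injective on each vertical line, vanishes at its anchor, and increases along each vertical edge in the chosen $x$-direction. Fix such a $\xi$, and a corresponding $\eta$ for the horizontal lines. To \emph{tilt} a drawing on the grid means to move each grid vertex $s$ by $\varepsilon\,(\xi(s),\eta(s))$. For small $\varepsilon>0$ this preserves planarity and gives the axis-parallel edges their quadrants. The resulting orders are determined by the layout, $\xi$, and $\eta$.

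Given a solution, place the lines of each block with the given gaps, and place the blocks one after another in the order of the layout. Every face is correctly oriented, so we have a planar straight-line drawing. Tilt it.

For the polyline drawing, space all lines evenly. The inequalities of a single link are always satisfiable, by Lemma~\ref{le:constant} in the special case. So each tile on its own has a planar straight-line drawing for some spacing of its lines. Map this drawing into place by $(x,y)\mapsto(\psi_1(x),\psi_2(y))$, with increasing piecewise linear functions $\psi_1,\psi_2$ that take lines to lines. Axis-parallel edges stay axis-parallel, and all other edges become polylines that are monotone in both coordinates. Tilt the result. Since there are only finitely many different tiles, this takes polynomial time.
\end{proof}

\begin{lemma}\label{le:sound}
Every straight-line windrose-planar drawing of the abstract q-constrained graph $(G,Q)$ has the embedding described above. The $x$-coordinates of the anchors of the vertical lines and the $y$-coordinates of the anchors of the horizontal lines form a solution of the network.
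\end{lemma}

\begin{proof}
In a windrose-planar drawing of a triangulation, every internal vertex has a neighbor to its left, since the face immediately to its left is a bounded triangle with monotone edges. Likewise it has a neighbor to its right and one above it. Apply this to the polyline drawing of Lemma~\ref{le:complete}. It shows that, according to $Q$, only $u$ has no neighbor to its left, only $v$ has none to its right, and only $w$ has none above it. Hence $u,v,w$ lie on the outer face of every windrose-planar drawing. The relations $x(u)<x(w)<x(v)$ and $y(u)<y(v)<y(w)$ fix the orientation of the straight-line triangle $uvw$. As $G$ is triconnected, this determines the embedding.

Consequently every marked face satisfies~\eqref{eq:face}, with the ratios measured at its own vertices. Consider such a face, with left end $p$, apex $q$, and right end $r$. Let $t_i,t_j,t_l$ be the $x$-coordinates of $\hat p,\hat q,\hat r$. If $\sigma_x=+1$, then~\eqref{eq:tilt} gives $x(p)\ge t_i$, $x(q)\le t_j$, and $x(r)\ge t_l$. Therefore
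\[
t_j-t_i\ \ge\ x(q)-x(p)\ >\ 0,
\qquad
t_l-t_j\ \le\ x(r)-x(q).
\]
The case $\sigma_x=-1$ is the mirror image. In both cases, when the vertices are replaced by their anchors, the numerator of the fraction $\rho_x^{\sigma_x}$ does not decrease and its denominator does not increase. In particular the numerator stays positive. The same holds for $\rho_y^{\sigma_y}$.

Every gap of a block of type \ty I, \ty M, \ty D, \ty K, or $\ty K'$ is the numerator of a fraction in Table~\ref{ta:blocks} or in~\eqref{eq:special}. So all these gaps are positive when measured at the anchors. In type \ty F the anchors are the three vertices of one marked face, so the gaps are positive there too. It follows that all denominators are positive. Thus passing to the anchors does not decrease either factor in~\eqref{eq:face}, and all inequalities of the network hold.
\end{proof}

\section{Straight-line realizability is universal}\label{se:straight}

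We can now prove the main results on straight-line drawings. Let $\mathcal R(G,Q)\subseteq\mathbb R^{2n}$ be the set of straight-line windrose-planar drawings of $(G,Q)$.

\begin{theorem}\label{th:universal}
Given a program of length $N$ that defines $S\subseteq(0,\infty)^d$, one can compute in polynomial time a q-constrained triangulation $(G,Q)$ with $O(N^2)$ vertices, a windrose-planar polyline drawing of it, and vertices $p_i,q_i,r_i$ for $1\le i\le d$, such that
\[
\Gamma\longmapsto\left(\frac{x(q_i)-x(p_i)}{x(r_i)-x(q_i)}\right)_{i=1}^{d}
\]
maps $\mathcal R(G,Q)$ onto $S$. For programs of bounded span, $G$ has $O(N)$ vertices.
\end{theorem}

\begin{proof}
Apply the construction of Section~\ref{se:triangulation} to the network of Lemma~\ref{le:network}. Let $p_i,q_i,r_i$ be the anchors of the three lines of the $i$-th source. The image is contained in $S$ by Lemma~\ref{le:sound}, and it contains $S$ by Lemma~\ref{le:complete}.
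\end{proof}

In particular, the case $S=\emptyset$ shows that the first question of~\cite{windrose} has a negative answer.

\begin{theorem}\label{th:er}
It is \ER-complete to decide whether a q-constrained graph has a straight-line windrose-planar drawing. This holds with fixed or with variable embedding, and even for triangulations that are given with a windrose-planar polyline drawing. The same is true for straight-line bi-monotone drawings.
\end{theorem}

\begin{proof}
Quadrants, orders, planarity, and a prescribed embedding can all be expressed by a formula of polynomial size in the coordinates. So the problems are in \ER.

For hardness, take an instance of simple order type realizability. Orientations are invariant under translation, so all coordinates may be assumed positive. The triple $(i,j,k)$ is counterclockwise if and only if
\[
x_iy_j+x_jy_k+x_ky_i\ >\ x_jy_i+x_ky_j+x_iy_k .
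\]
Thus the positive realizations form a set $S$ defined by a program of polynomial length. The triangulation of Theorem~\ref{th:universal} has a straight-line drawing if and only if $S\ne\emptyset$. By Lemma~\ref{le:sound} it does not matter whether the embedding is prescribed.

For bi-monotone drawings, prescribe the two orders of Lemma~\ref{le:complete}. If $S\neq\emptyset$, that lemma gives a straight-line drawing with these orders. Conversely, any planar straight-line drawing with these orders is windrose-planar for $Q$.
\end{proof}

A \emph{morph} between two drawings is a path in $\mathcal R(G,Q)$. With a single direction there is no obstruction to morphing: any two topologically equivalent straight-line upward-planar drawings are connected by a morph through such drawings~\cite{morph}. With two directions the situation is different.

\begin{theorem}\label{th:bounds}
Among the $n$-vertex q-constrained plane triangulations with $\mathcal R(G,Q)\ne\emptyset$:
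\begin{enumerate}
\item[(a)] each has a straight-line windrose-planar drawing on an integer grid of side $2^{2^{O(n)}}$, and an infinite family requires width $2^{2^{\Omega(n)}}$;
\item[(b)] for each, $\mathcal R(G,Q)$ has $2^{O(n)}$ connected components, and for an infinite family it has $2^{\Omega(n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the fact recalled at the beginning of Section~\ref{se:prelim}, $\mathcal R(G,Q)$ is defined by $O(n)$ strict inequalities of degree at most $2$ in $2n$ variables, with coefficients in $\{-1,0,1\}$. A non-empty set of this form contains a rational point of bit length $2^{O(n)}$~\cite{bpr}, and we clear denominators. Such a set has $2^{O(n)}$ components by Warren's bound~\cite{warren}.

For the lower bound in (a), let the program compute $1+1$, square it $k$ times, introduce a variable $z$, and demand $z>2^{2^k}$. It has bounded span, so Theorem~\ref{th:universal} gives a triangulation with $O(k)$ vertices. This triangulation has straight-line drawings, and in each of them the ratio of two $x$-distances exceeds $2^{2^k}$. On an integer grid the width therefore exceeds $2^{2^k}$.

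For the lower bound in (b), introduce $z_1,\dots,z_k$ in turn, and for each demand $z_i^2+2>3z_i$, computing the constants afresh. This program has length $O(k)$ and bounded span. It defines $\bigl((0,1)\cup(2,\infty)\bigr)^k$, which has $2^k$ components and is a continuous image of $\mathcal R(G,Q)$.
\end{proof}

\section{Conclusions and open problems}

For a fixed embedding, direction constraints on curves are governed by one integer per edge, even when the constraints are arbitrary lists of quadrants. The same constraints on straight segments encode arbitrary systems of strict polynomial inequalities. One bend per edge separates the two situations.

We leave three questions. (i)~Theorem~\ref{th:universal} controls an image of the space of drawings. Can the space itself have the homotopy type of any finite simplicial complex? (ii)~Is straight-line windrose planarity decidable in polynomial time for outerplanar or series-parallel graphs? (iii)~The digraph of Section~\ref{se:lists} has at most four nodes over each node of a planar graph. Can this be used to replace the general shortest-path algorithm by a simpler and faster one?

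\end{document}
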